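# A short proof that constrained local minimizers of finite elasticity converge to linear elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mainini, Ognibene and Percivale proved that the solution of the pure traction problem of linear elasticity is a limit of local minimizers of finite elasticity subject to zero mean curl. We give a short proof. We minimize among deformations whose mean gradient is symmetric and positive semidefinite. For these deformations the rotation in the geometric rigidity estimate can be taken to be the identity. The energy is therefore coercive, and the positivity condition is inactive for small loads. Convergence follows by completing a square. The argument also improves weak convergence along a sequence to strong $H^1$ convergence of the whole family.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded, connected, open Lipschitz set, and let $H^1=H^1(\Omega;\mathbb R^3)$. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $\langle f\rangle$ for the mean of $f$ over $\Omega$. We put $A:B=\operatorname{tr}(A^TB)$, $|A|^2=A:A$ and $\mathbb Eu=\operatorname{sym}\nabla u$. All integrals are over $\Omega$.

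The stored energy $W:\Omega\times\mathbb R^{3\times3}\to[0,+\infty]$ is a Carathéodory function. As in [9], we assume the following for a.e. $x$, with all constants independent of $x$.

* **(W1)** $W(x,RF)=W(x,F)$ for all $R\in SO(3)$ and all $F$.
* **(W2)** $W(x,I)=0$.
* **(W3)** $W(x,\cdot)$ is $C^2$ on a fixed open neighbourhood $\mathcal U$ of $SO(3)$, and $|D^2W(x,I)|\le K$. Moreover $|D^2W(x,F)-D^2W(x,G)|\le\omega(|F-G|)$ on $\mathcal U$, for a fixed increasing function $\omega$ with $\omega(0^+)=0$.
* **(W4)** $W(x,F)\ge c\operatorname{dist}^2(F,SO(3))$ for all $F$, where $c>0$.
* **(W5)** $W(x,F)\ge c_1(|F|^s+|\operatorname{cof}F|^q+|\det F|^r)-c_2$ for all $F$, where $c_1>0$, $s\ge2$, $q\ge s/(s-1)$ and $r>1$.
* **(W6)** $W(x,\cdot)$ is polyconvex, equals $+\infty$ when $\det F\le0$, and tends to $+\infty$ as $\det F\to0^+$.

(The arXiv text of [9] prints (W5) with $c_2=c_1$, which cannot hold at $F=I$. We allow any $c_2$, as was evidently intended.)

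The load is any $\mathcal L\in(H^1)^*$ that is *equilibrated*, meaning that $\mathcal L(a+Zx)=0$ for all $a\in\mathbb R^3$ and all skew matrices $Z$. Suppressing the dependence on $x$, set
$$
W_h(A)=h^{-2}W(x,I+hA),\qquad \mathbb C=D^2W(x,I),\qquad Q(A)=\tfrac12\,\mathbb CA:A .
$$
The rescaled nonlinear energy and the linear energy are
$$
\mathcal F_h(u)=\int W_h(\nabla u)-\mathcal L(u),\qquad
\mathcal F_0(u)=\int Q(\mathbb Eu)-\mathcal L(u).
$$
The constraint space is
$$
X=\Big\{u\in H^1:\int\operatorname{curl}u=0\Big\}=\{u\in H^1:\langle\nabla u\rangle\text{ is symmetric}\}.
$$

**Theorem.** *Assume (W1)–(W6) and let $\mathcal L$ be equilibrated. There exist $h_0>0$, maps $u_h\in X$ for $0<h<h_0$, and a minimizer $u_*$ of $\mathcal F_0$ over $H^1$, such that:*

*(i) $\mathcal F_h(u_h)\le\mathcal F_h(u_h+\psi)$ for every $\psi\in X$ with $h|\langle\nabla\psi\rangle|\le\frac12$.*

*(ii) As $h\to0$, $u_h\to u_*$ strongly in $H^1$ and $\mathcal F_h(u_h)\to\mathcal F_0(u_*)$.*

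In [9], a map $u\in X$ is called a *constrained local minimizer* if, for each $\psi\in X$, one has $\mathcal F_h(u)\le\mathcal F_h(u+\varepsilon\psi)$ for all sufficiently small $\varepsilon\ge0$. The main result there, [9, Theorem 2.5], provides such minimizers along some sequence $h_j\to0$, with $\mathbb Eu_{h_j}\rightharpoonup\mathbb Eu_*$ weakly in $L^2$ and $\mathcal F_{h_j}(u_{h_j})\to\mathcal F_0(u_*)$. That result follows at once from (i), applied to $\varepsilon\psi$, and (ii).

## 2. Earlier work and what is new

Dal Maso, Negri and Percivale [6] derived linear elasticity as a Γ-limit under Dirichlet conditions. Strong $H^1$ convergence in that setting was obtained through equi-integrability arguments [1, 4]. A recent alternative proof of compactness and of the lower bound uses a $W^{2,m}$ approximation theorem [5, §7.2]. For pure traction, global minimizers may select a rotated load, and so may fail to approximate the minimizers of $\mathcal F_0$ [8, 11, 12]. This motivates the theorem of Mainini, Ognibene and Percivale.

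The only proof of that theorem that I know is the original one. It minimizes $\mathcal F_h$ over $\{u\in X:\|\mathbb Eu\|\le M\}$. The main difficulty is to show that the minimizer satisfies $\|\mathbb Eu\|<M$, which weak convergence cannot decide. Besides the direct method, that proof has four stages:

1. a Korn inequality and a bound for the linear solution (Lemmas 4.1 and 4.2);
2. a constrained Γ-convergence argument, using two lemmas from [10], the Green–St Venant strain and an $h$-dependent mollification (Lemma 4.6);
3. a contradiction argument for small $\mathcal L$, which tracks the rotation given by the rigidity estimate through the Euler–Rodrigues formula (Lemma 4.7);
4. a rescaling that removes the smallness assumption (Corollary 4.8).

The present proof replaces these stages with two ideas.

* **Minimize under the condition $I+h\langle\nabla u\rangle\ge0$.** No unknown rotation then appears. Local minimality follows by comparison with $u=0$, with an explicit $h_0$, before any limit is taken.
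* **Complete the square at $u_*$ and apply rigidity to $u_h-u_*$.** One inequality gives both the energy lower bound and strong convergence. As $h\to0$, we take no subsequences or weak limits, and we need no equi-integrability of $|\nabla u_h|^2$.

The conclusion is also stronger than that of [9]. The convergence is strong and holds for the whole family. Minimality holds in a neighbourhood of the deformation $x+hu_h$ whose size does not depend on $h$.

Several elementary ingredients are known. The fact that the polar factor of a matrix is its nearest rotation goes back to Grioli; see [13]. The introduction of [9] interprets the constraint through the polar decomposition of the mean gradient, but the proof there does not use this. Maor and Mora [12] simplified the analysis of global minimizers by linearizing about the nearest rigid motion. Separating the set where the gradient is large, and testing with Lipschitz maps, are standard devices [6, 7].

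We quote two classical results. The original proof uses both in the same form, and we use no lemma of [9] or [10].

**(R) Geometric rigidity** (Friesecke, James and Müller [7, Theorem 3.1]). *There is $C_\Omega>0$ such that every $y\in H^1$ satisfies*
$$
\min_{R\in SO(3)}\|\nabla y-R\|^2\le C_\Omega\int\operatorname{dist}^2(\nabla y,SO(3)).
$$

**(B) Lower semicontinuity** (Ball [2]; see also [3, §§7.6–7.7] and Remark 1). *Under (W5) and (W6), the functional $y\mapsto\int W(x,\nabla y)$ is sequentially weakly lower semicontinuous on $H^1$.*

## 3. Proof

### Preliminaries

Since $I$ minimizes $W(x,\cdot)$, we have $DW(x,I)=0$ and $Q\ge0$. By (W3) and Taylor's formula, there is $\delta>0$ such that
$$
|W_h(A)-Q(A)|\le\omega(h|A|)\,|A|^2\qquad\text{whenever }h|A|\le\delta. \tag{1}
$$
For skew $Z$, differentiating $W(x,e^{tZ})=0$ twice at $t=0$ gives $Q(Z)=0$. As $Q\ge0$, this forces $\mathbb CZ=0$. Hence $Q(\mathbb Eu)=Q(\nabla u)$.

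Let $V=\{u\in X:\langle u\rangle=0\}$. By Poincaré's inequality, $\|\nabla u\|$ is a Hilbert norm on $V$, equivalent to the $H^1$ norm. Fix $\ell>0$ such that $|\mathcal L(u)|\le\ell\|\nabla u\|$ on $V$. The map
$$
u\mapsto u-\langle u\rangle-(\operatorname{skew}\langle\nabla u\rangle)(x-\langle x\rangle)
$$
is a continuous projection of $H^1$ onto $V$. It leaves $\mathcal F_0$ unchanged and preserves Lipschitz maps. Therefore $\inf_V\mathcal F_0=\inf_{H^1}\mathcal F_0$, and Lipschitz maps are dense in $V$.

### Step 1. The nearest rotation is the identity

Define
$$
\mathcal A_h=\{u\in V:\ I+h\langle\nabla u\rangle\text{ is positive semidefinite}\}.
$$
This set is closed and convex, and it contains every $u\in V$ with $h|\langle\nabla u\rangle|\le1$. Since $|\langle\nabla u\rangle|\le|\Omega|^{-1/2}\|\nabla u\|$, it contains any given bounded subset of $V$ once $h$ is small.

Let $u\in\mathcal A_h$ and $y=x+hu$. Then $\langle\nabla y\rangle=\sum_ip_i\,e_i\otimes e_i$, where $p_i\ge0$ and $(e_i)$ is an orthonormal basis. For every $R\in SO(3)$ we have $|R|=|I|$, so
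$$
\|\nabla y-R\|^2-\|\nabla y-I\|^2=2|\Omega|\,\langle\nabla y\rangle:(I-R)=2|\Omega|\sum_ip_i\,(1-e_i\cdot Re_i)\ge0 .
$$
Thus the minimum in (R) is attained at $R=I$. Put
$$
\kappa=c/C_\Omega,\qquad d_h(A)=h^{-1}\operatorname{dist}(I+hA,SO(3)).
$$
Then (R) and (W4) give
$$
\kappa\|\nabla u\|^2\le c\int d_h(\nabla u)^2\le\int W_h(\nabla u)\qquad\text{for all }u\in\mathcal A_h. \tag{2}
$$

### Step 2. Local minimizers

By (2), $\mathcal F_h(u)\ge\kappa\|\nabla u\|^2-\ell\|\nabla u\|$ on the weakly closed set $\mathcal A_h$. By (B) and the direct method, $\mathcal F_h$ has a minimizer $u_h$ over $\mathcal A_h$. Since $\mathcal F_h(u_h)\le\mathcal F_h(0)=0$,
$$
\|\nabla u_h\|\le\ell/\kappa. \tag{3}
$$
Let $h<h_0:=\kappa|\Omega|^{1/2}/(2\ell)$. Then $h|\langle\nabla u_h\rangle|\le\frac12$. For $\psi$ as in (i), it follows that $u_h+\psi-\langle\psi\rangle\in\mathcal A_h$. Adding a constant vector does not change $\mathcal F_h$, so (i) is proved.

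### Step 3. The linear solution

Let $\varphi\in V$ be Lipschitz. Then $\varphi\in\mathcal A_h$ for small $h$, and $\int W_h(\nabla\varphi)\to\int Q(\nabla\varphi)$ by (1). So (2) and the minimality of $u_h$ give
$$
\kappa\|\nabla\varphi\|^2\le\int Q(\nabla\varphi),\qquad \limsup_{h\to0}\mathcal F_h(u_h)\le\mathcal F_0(\varphi). \tag{4}
$$
By density, both inequalities hold for all $\varphi\in V$. By the first one and the Riesz representation theorem, there is a unique $u_*\in V$ with
$$
\mathcal L(u)=\int\mathbb C\nabla u_*:\nabla u\qquad\text{for all }u\in V. \tag{5}
$$
This map minimizes $\mathcal F_0$ over $V$, hence over $H^1$, and $\mathcal F_0(u_*)=-\int Q(\nabla u_*)$.

### Step 4. Completing the square

Write $A=\nabla u_h$, $B=\nabla u_*$ and $T=|A|+|B|$. By (3), $\|T\|\le M:=\ell/\kappa+\|B\|$. By (5),
$$
\mathcal F_h(u_h)-\mathcal F_0(u_*)=\int f_h,\qquad\text{where}\quad f_h=W_h(A)-\mathbb CB:A+Q(B).
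$$
Let $h\le\delta^2$ and $N_h=\{T>h^{-1/2}\}$. Chebyshev's inequality gives $|N_h|\le M^2h$.

*Outside $N_h$*, both $h|A|$ and $h|A-B|$ are at most $\sqrt h$. Applying (1) to $A$ and to $A-B$, and then (W4), we get
$$
\begin{aligned}
f_h&=W_h(A)-Q(A)+Q(A-B)\\
&\ge W_h(A-B)-2\omega(\sqrt h)\,T^2\\
&\ge c\,d_h(A-B)^2-2\omega(\sqrt h)\,T^2 .
\end{aligned}
$$

*On $N_h$*, we use that $d_h$ is $1$-Lipschitz, so that $d_h(A-B)^2\le2d_h(A)^2+2|B|^2$. Together with (W4) and $Q\ge0$, this gives
$$
f_h\ge c\,d_h(A)^2-K|A||B|\ge\frac c2\,d_h(A-B)^2-(c+K)\,|B|\,T .
$$

The maps $u_h-u_*$ are bounded in $V$, so they belong to $\mathcal A_h$ for small $h$. Integrate the two pointwise bounds and apply (2) to $u_h-u_*$. The result is
$$
\frac\kappa2\,\|\nabla u_h-\nabla u_*\|^2\le\mathcal F_h(u_h)-\mathcal F_0(u_*)+2M^2\omega(\sqrt h)+(c+K)M\,\|B\|_{L^2(N_h)}. \tag{6}
$$
The last two terms tend to $0$, because $\omega(0^+)=0$, $B$ is a fixed $L^2$ function, and $|N_h|\to0$. Thus (6) gives $\liminf_{h\to0}\mathcal F_h(u_h)\ge\mathcal F_0(u_*)$. Combined with (4) for $\varphi=u_*$, this shows that $\mathcal F_h(u_h)\to\mathcal F_0(u_*)$. The right side of (6) therefore tends to $0$, so $u_h\to u_*$ in $H^1$. This proves (ii). ∎

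## 4. Remarks

**1. The form of Ball's theorem used here.** Statement (B) is the lower semicontinuity step of Ball's existence theorem, and it involves no boundary condition. We recall the standard argument. Suppose that $y_n\rightharpoonup y$ in $H^1$ with bounded energies. By (W5), the triple $(\nabla y_n,\operatorname{cof}\nabla y_n,\det\nabla y_n)$ is bounded in $L^s\times L^q\times L^r$. Since $s\ge2$ and $1/s+1/q\le1$, it converges weakly to $(\nabla y,\operatorname{cof}\nabla y,\det\nabla y)$ by [2, §6] or [3, Theorem 7.6-1]. One concludes with the lemmas of Mazur and Fatou, applied to the convex function of the minors that represents $W(x,\cdot)$. The largest such function is lower semicontinuous, by the superlinear growth in (W5). Hypotheses (W5) and (W6) enter our proof only through (B).

**2. The positivity condition cannot be dropped.** The half-turn $R=\operatorname{diag}(1,-1,-1)$ is symmetric, so $u=(R-I)x/h$ lies in $X$ and has zero stored energy. For the equilibrated load $\mathcal L(u)=-\int\operatorname{div}u$, its total energy is $\mathcal F_h(u)=-4|\Omega|/h$. Minimizing over all of $X$ would therefore not give the theorem.

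**3. Rotated constraints.** The rotated version [9, Corollary 2.6] follows by the same change of frame as in [9]. Suppose that $\mathcal L(Sx-x)\le0$ for all $S\in SO(3)$, with equality at $S=R$. Differentiating along $S=Re^{tZ}$ shows that $\mathcal L_R(u):=\mathcal L(Ru)$ is equilibrated. For $y=R(x+hu)$, (W1) gives
$$
h^{-2}\Big(\int W(x,\nabla y)-h\mathcal L(y-x)\Big)=\int W_h(\nabla u)-\mathcal L_R(u).
$$
The Theorem, applied to $\mathcal L_R$, thus yields local minimizers under the constraint $\int\operatorname{curl}(R^Ty)=0$. Their rescaled energies converge to the minimum of the linear energy with load $\mathcal L_R$.
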